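\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Cx}{\mathbb C^\times}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\Lm}{\Lambda}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\hT}{\widehat T}
\newcommand{\UD}{\mathcal{UD}}

\title{Geometric Crystals on Schubert Varieties\\ via Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Schubert varieties of Kac-Moody groups carry
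unipotent and geometric crystals, and we identify their
ultra-discretizations. The Verma relations are deduced, for all types at
once, from the uniqueness of an eigenvector of a triangular operator.
\end{abstract}

\section{Introduction}

Geometric crystals are birational counterparts of Kashiwara's crystals.
Berenstein and Kazhdan \cite{BK} introduced them for reductive groups,
together with the unipotent crystals from which they are usually obtained.
Nakashima \cite{N} carried both notions over to Kac-Moody groups. His main
result has three parts (we use the numbering of the arXiv version).
\begin{enumerate}
\item Every finite Schubert cell $X(\Lm)_w$, as well as its closure, is a
unipotent crystal \cite[4.11, 4.12]{N}.
\item If every simple reflection occurs in $w$, then both are geometric
crystals, and they can be realized inside the Borel subgroup $B^-$
\cite[4.15, 4.16]{N}.
\item In that case each reduced word $(i_1,\dots,i_k)$ of $w$ gives a positive
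structure, whose ultra-discretization is the crystal
$B_{i_1}\otimes\cdots\otimes B_{i_k}$ of the Langlands dual algebra
\cite[5.6]{N}.
\end{enumerate}
Our purpose is to prove all three statements, in the same generality, from
the basic structure theory of Kac-Moody groups.

The difficulty lies in (ii), where one has to establish the Verma relations.
In rank two these are identities of types $A_1\times A_1$, $A_2$, $B_2$ and
$G_2$, with up to six birational maps on each side. They are not proved in
\cite{N}, which takes them from \cite[Theorem 3.8]{BK}, a theorem on reductive
groups. Chhaibi \cite[Proposition 4.1.25]{C} also refers to \cite{BK}, and
describes the proof there as a direct computation in the group; we rely on
his account for this comparison. Recent work such as \cite{O} quotes the
relations from \cite{N}. For their additive analogue, Noumi and Yamada
\cite{NY} check the rank two cases one by one, using a computer for $B_2$
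and $G_2$.

Our argument is the following. A point $x$ of a unipotent crystal has an image
$\nu(x)\gamma(x)\in U^-T$. We discard the factor $\gamma(x)$ and put in its
place $t^{-1}$, where $t$ is the parameter of the Verma relation. Each crystal
operator in the relation then acts on $\nu(x)t^{-1}$ by \emph{conjugation},
and it reflects $t$. So the two sides of the relation are given by two
elements of $U$, each of which conjugates $\nu(x)t^{-1}$ into
$U^-w(t)^{-1}$. For generic $t$ there is at most one such element. This needs
no reduction to rank two and no commutation formula for non-simple roots. The
only matrix computations in the paper take place in $SL_2$.

Several ingredients are due to others. The view of a unipotent crystal as an
equivariant map to $G/U$, and the rank one formula of Lemma \ref{rank1}, come
from \cite[Sect.~3.1]{BK}. That formula already shows that the reflections of
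the crystal $B^-$ act by conjugation. Berenstein and Kazhdan also give a closed
formula for the resulting Weyl group action, and observe that the action on
Grothendieck's simultaneous resolution comes from a geometric crystal. A
related description of a Weyl group action, through the Gauss decomposition
and the adjoint action, is in \cite[Sect.~4]{NY}. Lemma \ref{rigid} is a form
of the classical fact that the Borel subgroups containing a regular semisimple
element are indexed by the Weyl group. The coordinates and the formula in
Proposition \ref{formula} are those of \cite{N}; see \cite{BZ} for finite
type. What we add is the use of conjugation, with a free torus component, to
\emph{prove} the Verma relations. We also derive the coordinate formula from
the same rank one lemma, so that no recursion has to be solved.

In Sect.~2 we state the facts on Kac-Moody groups that we use. In Sect.~3 we
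prove the Verma relations for an arbitrary unipotent crystal. Statements (i)
and (ii) are proved in Sect.~4, and (iii) in Sect.~5. We do not revisit the
application to braid-type isomorphisms in \cite[Sect.~6]{N}.

\section{Kac-Moody groups and Schubert cells}

\subsection{Notation}

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with
$I$ finite. Let $G$ be the complex Kac-Moody ind-group generated by the real
root subgroups, and let $T$, $U$, $U^-$, $B^-=U^-T$ and $W=\langle s_i\rangle$
have their usual meaning. The simple roots and coroots satisfy
$\langle\al_i^\vee,\al_j\rangle=a_{ij}$, and we put
$Q_+=\sum_i\Z_{\geq0}\al_i$. With $\phi_i:SL_2(\C)\to G$ the homomorphism
attached to $i\in I$, set
\[
x_i(a)=\phi_i\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
y_i(a)=\phi_i\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad
\bar s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
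\]
We have $\al_i^\vee(c)=\phi_i(\mathrm{diag}(c,c^{-1}))$, and $x_i(a)$ commutes
with $y_j(b)$ for $i\neq j$. Let $R(w)$ be the set of reduced words of
$w\in W$. For $\bi=(i_1,\dots,i_k)\in R(w)$, neither
$\bar w=\bar s_{i_1}\cdots\bar s_{i_k}$ nor $I(w)=\{i_1,\dots,i_k\}$ depends
on $\bi$.

If $A$ is singular, the simple roots are dependent on $T$. We therefore also
use the torus $\hT\supset T$ of the full Cartan subalgebra, on which they are
independent, and the group $\hT G$ (the minimal Kac-Moody group of
\cite[7.4]{Ku}). The torus $\hT$ normalizes $U$ and $U^-$, and for $t\in\hT$,
\begin{gather*}
tx_i(a)t^{-1}=x_i(\al_i(t)a),\qquad ty_i(a)t^{-1}=y_i(\al_i(t)^{-1}a),\\
s_i(t)=t\,\al_i^\vee(\al_i(t))^{-1}.
\end{gather*}

For a dominant integral weight $\Lm$, let $v_\Lm\in\mathbb P(L(\Lm))$ be the
highest weight line of the simple module $L(\Lm)$. Let $W^\Lm$ be the set of
shortest representatives of the cosets in
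$W/\langle s_i\mid\langle\al_i^\vee,\Lm\rangle=0\rangle$. For $w\in W^\Lm$, the
\emph{Schubert cell} is $X(\Lm)_w=U\bar wv_\Lm$, and the \emph{Schubert
variety} $\overline X(\Lm)_w$ is its closure. The group $U$ acts regularly on
both.

\subsection{Standard decompositions}

We use four standard facts; see \cite{KP}, \cite{PK}, \cite{Slo} and
\cite[Chapters V--VII]{Ku}. The first three are needed already to define the
objects in statements (i)--(iii).

\medskip\noindent
{\bf (F1)} \emph{Gauss decomposition.} Multiplication
$U^-\times T\times U\to G$ is an open embedding. In particular
$U\cap B^-=\{1\}$. We write $\pi^-(bu)=b$ for $b\in B^-$, $u\in U$.

\medskip\noindent
{\bf (F2)} \emph{Levi decomposition.} We have $U^-=U^i_-\rtimes y_i(\C)$, where
the subgroup $U^i_-=U^-\cap\bar s_iU^-\bar s_i^{-1}$ is normalized by
$\phi_i(SL_2(\C))$ and contains $y_j(\C)$ for $j\neq i$. The projection to the
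second factor is a homomorphism $\chi_i:U^-\to\C$ with
$\chi_i(y_j(a))=\delta_{ij}a$.

\medskip\noindent
{\bf (F3)} \emph{Bruhat normal form.} For $\bi=(i_1,\dots,i_k)\in R(w)$ and
$\ba\in\C^k$, put
\[
n_\bi(\ba)=x_{i_1}(a_1)\bar s_{i_1}\cdots x_{i_k}(a_k)\bar s_{i_k}.
\]
Then $(\ba,u)\mapsto n_\bi(\ba)u$ is a bijection $\C^k\times U\to U\bar wU$.
If $w\in W^\Lm$, then $\ba\mapsto n_\bi(\ba)v_\Lm$ is an isomorphism
$\C^k\to X(\Lm)_w$.

\medskip\noindent
{\bf (F4)} Let $\rho$ be a character of $\hT$ with
$\langle\al_i^\vee,\rho\rangle=1$ for all $i$. The simple module $V$ of lowest
weight $-\rho$ is a $\hT G$-module with weights in $-\rho+Q_+$. The stabilizer
in $G$ of its lowest weight line $\C\eta$ is $B^-$.

\section{Geometric crystals and unipotent crystals}

\subsection{Definitions}

The definitions are those of \cite{BK} and \cite{N}. Throughout, $X$ is an
irreducible variety or ind-variety. An identity between rational morphisms is
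used at points where both sides are defined.

Suppose that we have rational actions $(c,x)\mapsto e_i^c(x)$ of $\Cx$ on $X$,
one for each $i\in I$. For a word $\bi=(i_1,\dots,i_l)$ and $t\in\hT$, put
\[
e_\bi^t=e_{i_1}^{\al^{(1)}(t)}\cdots e_{i_l}^{\al^{(l)}(t)},\qquad
\al^{(m)}=s_{i_l}\cdots s_{i_{m+1}}(\al_{i_m}).
\]

\begin{dfn}
These actions and a rational morphism $\gamma:X\to T$ form a \emph{geometric
crystal} if $\gamma(e_i^c(x))=\al_i^\vee(c)\gamma(x)$ and the \emph{Verma
relations} hold:
\[
e_\bi^t=e_\bj^t\qquad(t\in T,\ w\in W,\ \bi,\bj\in R(w)).
\]
\end{dfn}

\begin{dfn}
A \emph{unipotent crystal} $(X,f)$ consists of a rational action
$(u,x)\mapsto u(x)$ of $U$ on $X$, defined along $\{1\}\times X$, and a
rational morphism $f:X\to B^-$ such that $f(u(x))=\pi^-(uf(x))$.
\end{dfn}

Given a unipotent crystal, write $f(x)=\nu(x)\gamma(x)$ with $\nu(x)\in U^-$
and $\gamma(x)\in T$, and set $\vp_i(x)=\chi_i(\nu(x))$. If
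$\vp_i\not\equiv0$, define
\begin{equation}\label{ei}
e_i^c(x)=x_i\Bigl(\frac{c-1}{\vp_i(x)}\Bigr)(x).
\end{equation}

\subsection{Two lemmas}

\begin{lem}\label{rank1}
Let $v\in U^-$ and $a\in\C$, and suppose that $c:=1+a\chi_i(v)\neq0$. There is
$v'\in U^-$ with $\chi_i(v')=\chi_i(v)/c$ such that, for every $h\in\hT$,
\[
x_i(a)\cdot vh=v'\,\al_i^\vee(c)h\cdot x_i\Bigl(\frac{a}{c\,\al_i(h)}\Bigr).
\]
\end{lem}

\begin{proof}
By (F2), $v=v_1y_i(p)$ with $v_1\in U^i_-$ and $p=\chi_i(v)$, and
$x_i(a)v_1=v_2x_i(a)$ with $v_2\in U^i_-$. In $SL_2$ we have
$x_i(a)y_i(p)=y_i(p/c)\al_i^\vee(c)x_i(a/c)$. Take $v'=v_2y_i(p/c)$ and move
$x_i(a/c)$ past $h$.
\end{proof}

Call $h\in\hT$ \emph{generic} if $\beta(h)\neq1$ for all
$\beta\in Q_+\setminus\{0\}$. This holds when $|\al_i(h)|<1$ for all $i$. As
the $\al_i$ are independent on $\hT$, these inequalities define a nonempty
open set in the classical topology. Hence generic elements are Zariski dense
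in $\hT$.

\begin{lem}\label{rigid}
Let $h\in\hT$ be generic and $u\in U$. If both $b$ and $ubu^{-1}$ lie in
$U^-h$, then $u=1$.
\end{lem}

\begin{proof}
Take $V$ and $\eta$ as in (F4). Every element of $U^-h$ multiplies $\eta$ by
$\rho(h)^{-1}$. Applying this to $ubu^{-1}$, we see that $\xi=u^{-1}\eta$
satisfies $b\xi=\rho(h)^{-1}\xi$. Let $-\rho+\beta$ be maximal among the
finitely many weights occurring in $\xi$. An element of $U^-$ changes a weight
vector only by terms of lower weight, so $b$ multiplies this component of
$\xi$ by $\rho(h)^{-1}\beta(h)$. Therefore $\beta(h)=1$, and so $\beta=0$. Thus
$\xi\in\C\eta$, which gives $u\in U\cap B^-=\{1\}$.
\end{proof}

\subsection{The Verma relations}

\begin{thm}\label{verma}
Let $(X,f)$ be a unipotent crystal such that no $\vp_i$ vanishes identically.
Then $(X,\gamma,\{e_i\}_{i\in I})$ is a geometric crystal. Moreover,
$e_\bi^t=e_\bj^t$ for $t\in\hT$ and any two words $\bi,\bj$, reduced or not,
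with the same product in $W$.
\end{thm}

\begin{proof}
Let $X^\circ$ be the dense open set on which $f$ is defined and all $\vp_i$ are
nonzero. Take $x\in X^\circ$ and put $a=(c-1)/\vp_i(x)$, so that
$c=1+a\chi_i(\nu(x))$. We apply Lemma \ref{rank1} to $v=\nu(x)$ with two
choices of $h$.

First take $h=\gamma(x)$. We get $f(e_i^c(x))=v'\al_i^\vee(c)\gamma(x)$, that
is,
\[
\nu(e_i^c(x))=v',\qquad \gamma(e_i^c(x))=\al_i^\vee(c)\gamma(x),\qquad
\vp_i(e_i^c(x))=c^{-1}\vp_i(x).
\]
The last equality and $c(c'-1)+(c-1)=c'c-1$ give $e_i^{c'}e_i^c=e_i^{c'c}$.
Clearly $e_i^1=\mathrm{id}$, so $e_i$ is a rational action.

Next take $h=t^{-1}$ with $t\in\hT$, and let $c=\al_i(t)$. Then
$c\,\al_i(h)=1$ and $\al_i^\vee(c)h=s_i(t)^{-1}$, while $v'$ is the same as
before. The lemma now reads
\begin{equation}\label{conj}
x_i(a)\cdot\nu(x)t^{-1}\cdot x_i(a)^{-1}
=\nu\bigl(e_i^{\al_i(t)}(x)\bigr)\,s_i(t)^{-1}.
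\end{equation}

Let $\bi=(i_1,\dots,i_l)$ have product $w$. We apply \eqref{conj} for
$i_l,\dots,i_1$ in turn. The step for $i_m$ starts from the torus element
$s_{i_{m+1}}\cdots s_{i_l}(t)$, at which $\al_{i_m}$ takes the value
$\al^{(m)}(t)$. So the operators that appear are exactly the factors of
$e_\bi^t$. If $u_\bi=x_{i_1}(a_1)\cdots x_{i_l}(a_l)\in U$ is the product of
the conjugating elements, then
\begin{equation}\label{word}
e_\bi^t(x)=u_\bi(x),\qquad
u_\bi\cdot\nu(x)t^{-1}\cdot u_\bi^{-1}\in U^-w(t)^{-1}.
\end{equation}
Let $\bj$ be another word with product $w$, and keep $x$ fixed. At $t=1$ all
the $a_m$ vanish and every step fixes $x$. Hence there is a Zariski open
neighbourhood $\Omega$ of $1$ in $\hT$ on which, for both words, all steps are
defined and stay in $X^\circ$, and \eqref{word} holds.

If $t\in\Omega$ and $w(t)^{-1}$ is generic, then Lemma \ref{rigid} applies to
$b=u_\bi\nu(x)t^{-1}u_\bi^{-1}$ and $u=u_\bj u_\bi^{-1}$. It gives
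$u_\bi=u_\bj$, so $e_\bi^t(x)=e_\bj^t(x)$. Such $t$ are dense in $\Omega$.
The equality therefore holds on all of $\Omega$, and in particular on
$\Omega\cap T$, which contains $1$ and so is dense in $T$. Since
$x\in X^\circ$ was arbitrary, the theorem follows.
\end{proof}

\begin{ex}
For $G=SL_{n+1}(\C)$, the matrix $\nu(x)t^{-1}$ is lower triangular, and
\eqref{conj} interchanges its $i$-th and $(i+1)$-st diagonal entries. When the
eigenvalues are distinct, an ordering of them determines an invariant flag.
An element of $U$ is determined by where it sends the flag fixed by $B^-$. So
$u_\bi$ depends only on the final ordering of the eigenvalues.
\end{ex}

\section{Crystal structures on Schubert varieties}

Fix a dominant integral weight $\Lm$, an element $w\in W^\Lm$ and a word
$\bi=(i_1,\dots,i_k)\in R(w)$.

\subsection{A chart on the Schubert cell}

For $c\in\Cx$ put
\begin{equation}\label{Y}
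Y_i(c)=\phi_i\begin{pmatrix}c&0\\1&c^{-1}\end{pmatrix}
=y_i(c^{-1})\al_i^\vee(c)=x_i(c)\bar s_ix_i(c^{-1}).
\end{equation}
For $\bc\in(\Cx)^k$ put $Y_\bi(\bc)=Y_{i_1}(c_1)\cdots Y_{i_k}(c_k)\in B^-$ and
$\theta_\bi(\bc)=Y_\bi(\bc)v_\Lm$.

\begin{lem}\label{chart}
We have $Y_\bi(\bc)\in U\bar wU$, and $\theta_\bi:(\Cx)^k\to X(\Lm)_w$ is
birational.
\end{lem}

\begin{proof}
We show by induction on $k$, for every reduced word, that $Y_\bi(\bc)$ lies in
$U\bar wU$ and that the coset $Y_\bi(\bc)U$ determines $\bc$. The case $k=0$
is trivial. Write $\bi=(i_1,\bi')$ and $\bc=(c_1,\bc')$. By induction and
(F3), $x_{i_1}(c_1^{-1})Y_{\bi'}(\bc')=n_{\bi'}(\ba')u$ for some $\ba'$ and
$u\in U$. Then \eqref{Y} gives
\[
Y_\bi(\bc)=n_\bi(c_1,\ba')u\in U\bar wU.
\]
By (F3) the coset determines $c_1$. Cancelling $Y_{i_1}(c_1)$, we recover
$\bc'$ by induction. The last part of (F3) now shows that $\theta_\bi$ is
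injective. An injective morphism between irreducible complex varieties of the
same dimension is birational.
\end{proof}

\subsection{The unipotent crystal}

As in \cite{N}, define $f_w(n_\bi(\ba)v_\Lm)=\pi^-(n_\bi(\ba))$.

\begin{thm}\label{unip}
With the rational morphism $f_w$, both $X(\Lm)_w$ and $\overline X(\Lm)_w$ are
unipotent crystals.
\end{thm}

\begin{proof}
Neither $gv_\Lm$ nor $\pi^-(g)$ changes when $g$ is multiplied on the right by
an element of $U$. So by (F3),
\begin{equation}\label{fw}
f_w(gv_\Lm)=\pi^-(g)\qquad(g\in U\bar wU\cap B^-U).
\end{equation}
By Lemma \ref{chart} we may take $g=Y_\bi(\bc)$, so the open set on which
$f_w$ is defined is not empty. For $u\in U$ we have
$f_w(ugv_\Lm)=\pi^-(ug)=\pi^-(u\pi^-(g))$, as required. The statement passes to
$\overline X(\Lm)_w$, in which the cell is open, dense and $U$-stable.
\end{proof}

\subsection{The geometric crystal}

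By \eqref{fw}, $f_w(\theta_\bi(\bc))=Y_\bi(\bc)$. Fix $i\in I$ and set
\[
p_m=\frac{\delta_{i,i_m}}{c_1^{a_{i_1,i}}\cdots c_{m-1}^{a_{i_{m-1},i}}\,c_m},
\qquad b_j=Y_{i_1}(c_1)\cdots Y_{i_j}(c_j)=v_jh_j,
\]
with $v_j\in U^-$ and $h_j\in T$. Moving all torus factors to the right turns
the factor $y_{i_m}(c_m^{-1})$ into
$y_{i_m}\bigl(c_m^{-1}\al_{i_m}(h_{m-1})^{-1}\bigr)$. Since $\chi_i$ is a
homomorphism,
\begin{equation}\label{partial}
h_j=\al_{i_1}^\vee(c_1)\cdots\al_{i_j}^\vee(c_j),\qquad
\chi_i(v_j)=p_1+\cdots+p_j.
\end{equation}
For $j=k$ these are the values of $\gamma$ and $\vp_i$ at $\theta_\bi(\bc)$.

\begin{thm}\label{geom}
If $I(w)=I$, then $\gamma$ and the operators \eqref{ei} make $X(\Lm)_w$ and
$\overline X(\Lm)_w$ geometric crystals. The map $f_w$ identifies them
birationally, as unipotent and as geometric crystals, with
$B_w^-=\{Y_\bi(\bc)\mid\bc\in(\Cx)^k\}$, on which $U$ acts by
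$u(b)=\pi^-(ub)$.
\end{thm}

\begin{proof}
Each $i$ occurs in $\bi$, so $\vp_i(\theta_\bi(\bc))>0$ for positive real $\bc$
by \eqref{partial}. Hence Theorem \ref{verma} applies. The map $f_w$ sends the
dense set of points $\theta_\bi(\bc)$ onto $B_w^-$, with inverse
$b\mapsto bv_\Lm$. It commutes with $U$ by Theorem \ref{unip}. It therefore
also preserves $\gamma$, $\vp_i$ and $e_i$, which are defined in terms of the
$U$-action and the map to $B^-$.
\end{proof}

\section{Ultra-discretization}

We keep the notation of Sect.~4 and assume that $I(w)=I$.

A rational function on a torus is \emph{positive} if it is a quotient of
nonzero polynomials with positive coefficients. Its restriction to any
co-character is then a positive function of one variable, as required in
\cite{N}. A rational morphism of tori is positive if its coordinates are.
The \emph{ultra-discretization} $\UD$ replaces the operations $\times,/,+$ by
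$+,-,\max$, and positive constants by $0$. It respects composition
\cite[Sect.~2.4]{BK}. A birational map $\theta$ from a torus to a geometric
crystal is a \emph{positive structure} if $\gamma\circ\theta$ and all the maps
$(c,\bc)\mapsto\theta^{-1}e_i^c\theta(\bc)$ are positive.

\begin{pro}\label{formula}
We have $e_i^c(\theta_\bi(\bc))=\theta_\bi(c_1',\dots,c_k')$, where
\[
c_j'=c_j\,\frac{S_j}{S_{j-1}},\qquad
S_j=c\,(p_1+\cdots+p_j)+(p_{j+1}+\cdots+p_k).
\]
In particular, $\theta_\bi$ is a positive structure.
\end{pro}

\begin{proof}
Put $a=(c-1)/S_0$ and $d_j=1+a\chi_i(v_j)$. By \eqref{partial}, $d_j=S_j/S_0$,
and we work on the open set where all $S_j\neq0$. Lemma \ref{rank1} gives
\[
x_i(a)b_{j-1}=\pi^-(x_i(a)b_{j-1})\,x_i(z),\qquad
z=\frac{a}{d_{j-1}\al_i(h_{j-1})}.
\]
We claim that $x_i(z)Y_{i_j}(c_j)\in Y_{i_j}(c_jd_j/d_{j-1})U$. If $i_j\neq i$,
this holds because $x_i(z)$ commutes with $y_{i_j}(c_j^{-1})$ and
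$d_j=d_{j-1}$. If $i_j=i$, the matrix of $x_i(z)Y_i(c_j)$ has first column
$(c_j+z,1)$, so this element lies in $Y_i(c_j+z)U$; and
$c_j+z=c_j(1+ap_j/d_{j-1})=c_jd_j/d_{j-1}$.

Thus $\pi^-(x_i(a)b_j)=\pi^-(x_i(a)b_{j-1})Y_{i_j}(c_j')$ for every $j$, and so
$\pi^-(x_i(a)b_k)=Y_\bi(c_1',\dots,c_k')$. Applying this element to $v_\Lm$
gives the formula. Each $S_j$ is positive because $i$ occurs in $\bi$, and
$\gamma\circ\theta_\bi$ is monomial by \eqref{partial}.
\end{proof}

We recall the crystals $B_i=\{(n)_i\mid n\in\Z\}$ of \cite{K} for the
Langlands dual algebra, whose simple roots are the $\al_i^\vee$. The element
$(n)_i$ has weight $n\al_i^\vee$. We have $\varepsilon_i(n)_i=-n$ and
$\varepsilon_j(n)_i=-\infty$ for $j\neq i$, and $\tilde e_i$, $\tilde f_i$
change $n$ by $+1$, $-1$. For $(n_1)_{i_1}\otimes\cdots\otimes(n_k)_{i_k}$, put
\[
\sigma_m=-n_m-\sum_{l<m}a_{i_l,i}\,n_l\quad\text{if }i_m=i,\qquad
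\sigma_m=-\infty\quad\text{otherwise}.
\]
The tensor product rule (\cite{K}, \cite{NZ}) says the following. The weight
is $\sum_mn_m\al_{i_m}^\vee$, and $\varepsilon_i=\max_m\sigma_m$. If $m'$ is
the first and $m''$ the last index at which the maximum is attained, then
$\tilde e_i$ adds $1$ to $n_{m'}$, and $\tilde f_i$ subtracts $1$ from
$n_{m''}$.

\begin{thm}\label{ud}
The ultra-discretization of $X(\Lm)_w$, or equivalently of $B_w^-$, with
respect to $\theta_\bi$ is the crystal $B_{i_1}\otimes\cdots\otimes B_{i_k}$
of the Langlands dual algebra.
\end{thm}

\begin{proof}
Let $n_m$ and $r$ be the integer variables corresponding to $c_m$ and $c$. Then
$\UD(p_m)=\sigma_m$ when $i_m=i$. By \eqref{partial}, $\UD(\gamma)$ is the
weight and $\UD(\vp_i)=\varepsilon_i$. By Proposition \ref{formula},
$\UD(e_i^c)$ adds $\Sigma_j-\Sigma_{j-1}$ to $n_j$, where
\[
\Sigma_j=\max(r+\sigma_1,\dots,r+\sigma_j,\sigma_{j+1},\dots,\sigma_k).
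\]
For $r=1$, we have $\Sigma_j=\varepsilon_i$ if $j<m'$ and
$\Sigma_j=\varepsilon_i+1$ if $j\geq m'$. This is the action of $\tilde e_i$.
For $r=-1$, we have $\Sigma_j=\varepsilon_i$ if $j<m''$ and
$\Sigma_j=\varepsilon_i-1$ if $j\geq m''$. This is the action of $\tilde f_i$.
The other values of $r$ follow from $e_i^{c'}e_i^c=e_i^{c'c}$.
\end{proof}

Theorems \ref{unip}, \ref{geom} and \ref{ud} are statements (i), (ii) and
(iii) of the Introduction.

\end{document}
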